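\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\spt}{\operatorname{spt}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A short proof of Wang's recurrences for the smallest parts function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang found an infinite family of Euler-like recurrences for the smallest parts function, whose cuspidal terms are Hecke traces of twisted quadratic Dirichlet series. We give a short proof of his theorem, including the convergence of these series. An energy inequality shows that truncated Poincar\'e series converge weakly to the completed generating function, and this is enough for unfolding. The proof needs no Kloosterman sums, Whittaker functions, analytic continuation or cancellation estimates for shifted convolution sums.
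\end{abstract}
\maketitle

\section{Introduction}\label{section_intro}
The partition function $p(n)$ is determined by $p(0)=1$ and Euler's relation
\[
\sum_{k\in\mathbb{Z}}(-1)^kp(n-\omega(k))=0\quad (n>0),\qquad \omega(k):=\frac{3k^2+k}{2}.
\]
Gomez, Ono, Saad and Singh \cite{GOSS} showed that this is the first of infinitely many such recurrences, in which divisor sums and Hecke traces appear.

Andrews' function $\spt(n)$ \cite{Andrews} is the total number of occurrences of the smallest part in all partitions of $n$. Its recurrences involve Zagier's series \cite{Zagier}
\[
F_k:=-\sum_{a>b>0}\chi_{12}(a^2-b^2)\,b^{k-1}q^{ab/6},\qquad \chi_{12}:=\left(\frac{12}{\cdot}\right),\quad q:=e^{2\pi iz}.
\]
The simplest one says that $\sum_k(-1)^k\spt(n-\omega(k))$ is the $n$-th coefficient of $F_2$ (see \cite[Theorem 1]{AA1}). Wang \cite{Wang} extended it to all even weights, and our purpose is to give a simpler proof of his result.

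We use the notation of \cite{Wang}. Put $s(n):=12\spt(n)+(24n-1)p(n)$, with $s(0)=-1$ and $s(n)=0$ for $n<0$, and let
\begin{align*}
q_v(n,k)&:=2^{-2v}\sum_{0\leq j\leq v}\binom{2v+1}{2j+1}\left((6k+1)^2-24n\right)^j(6k+1)^{2v-2j},\\
\mathcal{S}_v(z)&:=\sum_{n\geq 0}\sum_{k\in\mathbb{Z}}(-1)^{k+1}q_v(n,k)\,s(n-\omega(k))\,q^n.
\end{align*}
To a normalized cuspidal Hecke eigenform $f=\sum a_f(n)q^n$ of weight $2v+2$ on $\SL_2(\mathbb{Z})$ attach the series
\[
D_f:=\sum_{n>1}\chi_{12}(n)\,a_f\left(\frac{n^2-1}{24}\right)\left(\frac{1}{(n-1)^{2v+1}}-\frac{1}{(n+1)^{2v+1}}\right),
\]
summed in order of increasing $n$. We write $z=x+iy$ and $\langle f,g\rangle:=\int_{\mathcal{F}}f\overline{g}\,y^{2v}\,dx\,dy$, where $\mathcal{F}$ is the standard fundamental domain. Finally, $E_k$ is the Eisenstein series of weight $k$ with constant term $1$.

\begin{theorem}[{Wang \cite[Theorem 1]{Wang}}]\label{theorem_main}
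Let $v\geq 1$, and let $f$ range over the normalized cuspidal Hecke eigenforms of weight $2v+2$. Then each series $D_f$ converges, and
\[
\mathcal{S}_v=E_{2v+2}-12F_{2v+2}+\frac{\Gamma(2v+1)}{(\pi/3)^{2v+1}}\sum_f\frac{D_f}{\langle f,f\rangle}f.
\]
\end{theorem}

Comparing coefficients gives one recurrence for each $v$. The modularity of $\mathcal{S}_v+12F_{2v+2}$ goes back to Zagier \cite{Zagier} and Ahlgren and Kim \cite{AK}, and Ortiz \cite{Ortiz} has recently made the recurrences explicit for $v\leq 4$, where there are no cusp forms. The difficulty lies in the cuspidal part, for which we know of no proof other than Wang's.

Let $F$ be the harmonic Maass form of weight $3/2$ attached to $s(n)$. Wang finds the cuspidal part by writing $F$ as a Maass-Poincar\'e series and unfolding its Rankin-Cohen bracket with the eta function, in the manner of \cite{GOSS} and \cite{DMO}. The required parameter is outside the range of absolute convergence. He therefore computes the Fourier expansion of the series and continues it analytically, using estimates for sums of Kloosterman sums from \cite{AA2}. Unfolding leads to derivatives of Whittaker functions and to hypergeometric sums, whose convergence rests on Blomer's bound for shifted convolution sums \cite{Blomer}. The term $F_{2v+2}$ comes from a formula of Mertens \cite{Mertens}.

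We keep the plan of projecting and unfolding, and replace these ingredients as follows.
\begin{enumerate}
\item We multiply $F$ by a Maass derivative of the eta function instead of forming a bracket. The integrals in weight $2v+2$ then become $2v$-th derivatives of those in weight $2$. The polynomials $q_v$ and the weights in $D_f$ both come from differentiating $1/(n^2-m^2)$, and $F_{2v+2}$ comes from differentiating $1/(n+m)$.
\item We use only truncated Poincar\'e series, which are locally finite sums. They satisfy a damped wave equation in the truncation parameter, and its energy inequality shows that they tend weakly to $F$. The arithmetic input is that there is no nonzero cusp form of weight $2$.
\item Unfolding then evaluates a smoothed version of $D_f$. The Wiener-Pitt Tauberian theorem removes the smoothing, and its hypothesis follows from Rankin's mean square formula.
\end{enumerate}
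Apart from these two classical theorems and standard analysis, we quote only the modularity of $F$ and the basic lemma on holomorphic projection, which \cite{Wang} also takes as given.

Several of the ideas have a history. The relation between Rankin-Cohen brackets and projections of products with Maass derivatives is classical (compare \cite{Shimura}), and the weight $2$ integral in Section \ref{section_proj} appears in \cite{AA1}. Section \ref{section_Poincare} is in the spirit of the differential equation method for horocycle averages of Ratner \cite{Ratner} and Burger \cite{Burger}, and of the automorphic wave equation of Lax and Phillips \cite{LP}. Kloosterman sums can also be avoided by continuing Poincar\'e series with the resolvent of the Laplacian (see \cite[Appendix A]{kranks} for weight $3/2$), but we shall not need any spectral theory. The factorization in Lemma \ref{lemma_slow} is taken from \cite{Wang}.

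Section \ref{section_Maass} introduces $F$ and the derivatives of the eta function. Sections \ref{section_proj} and \ref{section_Poincare} carry out steps (1) and (2). Section \ref{section_proof} contains step (3) and the proof of Theorem \ref{theorem_main}.

\section{Weak Harmonic Maass Forms}\label{section_Maass}
General background can be found in \cite{BFOR}. Throughout the paper we use the variable
\[
u:=\frac{\pi y}{6},\qquad\text{so that}\quad |q^{1/24}|^2=e^{-u}.
\]
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put $(g|_k\gamma)(z):=(cz+d)^{-k}g(\gamma z)$. A function $g$ on the upper half-plane $\mathbb{H}$ has weight $k$ and multiplier $\nu$ if $g|_k\gamma=\nu(\gamma)g$ for all $\gamma\in\SL_2(\mathbb{Z})$. Let $\varepsilon$ be the multiplier of the weight $1/2$ form
\[
\eta(z)=\sum_{n\geq 1}\chi_{12}(n)q^{n^2/24}=\sum_{k\in\mathbb{Z}}(-1)^kq^{(6k+1)^2/24}.
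\]
Define
\begin{equation}\label{equation_F}
F(z):=-\sum_{j\geq 0}s(j)q^{j-1/24}-\frac{3}{\sqrt{\pi}}\sum_{m\geq 1}\chi_{12}(m)\beta_m(u)q^{-m^2/24},
\end{equation}
where
\[
\beta_m(u):=m\,\Gamma(-\tfrac12,m^2u)=\int_u^\infty e^{-m^2w}w^{-3/2}\,dw.
\]
By a theorem of Bringmann \cite{Bringmann}, $F$ has weight $3/2$ and multiplier $\overline{\varepsilon}$ (see also \cite[Section 1]{AA1}, where this is stated for $-F/12$). It is annihilated by the Laplacian
\[
\Delta:=-4y^{1/2}\,\partial_z\,y^{3/2}\,\partial_{\bar z},
\]
which commutes with $|_{3/2}\gamma$. By \eqref{equation_F}, the function $F-q^{-1/24}$ and its derivatives decay exponentially as $y\to\infty$.

The Maass operator, which we normalize as $R_k:=\frac{12}{\pi i}\partial_z-\frac{k}{u}$, raises the weight from $k$ to $k+2$ and preserves the multiplier. Hence
\[
\eta_v:=R_{2v-3/2}\cdots R_{5/2}R_{1/2}\,\eta
\]
has weight $2v+1/2$ and multiplier $\varepsilon$. Below, $\partial_n$ is the derivative with respect to $n$, regarded as a real variable.

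\begin{lemma}\label{lemma_eta}
We have
\[
\eta_v=(2u)^{-2v}\sum_{n\geq 1}\chi_{12}(n)\left(\partial_n^{2v}e^{-n^2u}\right)e^{n^2u}q^{n^2/24}.
\]
\end{lemma}
\begin{proof}
The function $e^{n^2u}q^{n^2/24}$ is antiholomorphic, so $R_k$ acts on $g(u)e^{n^2u}q^{n^2/24}$ by $g\mapsto-(g'+kg/u)$. Put $g_v:=(2u)^{-2v}\partial_n^{2v}e^{-n^2u}$. Applying $\partial_n^{2v}$ to the identity
\[
\partial_n^2e^{-n^2u}=-(2u)^2\left(\partial_u+\frac{1}{2u}\right)e^{-n^2u}
\]
gives $g_{v+1}=-\left(g_v'+(2v+\frac12)g_v/u\right)$. The lemma follows by induction on $v$.
\end{proof}

In particular, $F\eta_v$ has weight $2v+2$ and trivial multiplier, and $F\eta_v=1+O(1/y)$ as $y\to\infty$.

\section{Holomorphic Projection}\label{section_proj}
From now on $v\geq 1$ is fixed. We use holomorphic projection in the following form (\cite{Sturm}, \cite[Proposition IV.5.1]{GZ}), written in the variable $u$. Let $\Phi=\sum_{N\in\mathbb{Z}}A_N(u)q^N$ be smooth of weight $2v+2$ and trivial multiplier, with $\Phi=O(1/y)$ as $y\to\infty$. Then the numbers
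\begin{equation}\label{equation_proj}
\frac{(24N)^{2v+1}}{(2v)!}\int_0^\infty A_N(u)e^{-24Nu}u^{2v}\,du\qquad(N\geq 1)
\end{equation}
are the coefficients of a cusp form that has the same inner product as $\Phi$ with every cusp form of weight $2v+2$. If $A_N$ is constant, then \eqref{equation_proj} equals $A_N$.

We shall twice use the following consequence of partial fractions:
\begin{equation}\label{equation_partial}
\partial_n^{2v}\int_0^\infty e^{(m^2-n^2)u}\,du=\partial_n^{2v}\frac{1}{n^2-m^2}=\frac{(2v)!}{2m}\left(\frac{1}{(n-m)^{2v+1}}-\frac{1}{(n+m)^{2v+1}}\right).
\end{equation}
Here $m\neq0$ is real or purely imaginary, and $n^2>m^2$.

\begin{proposition}\label{prop_proj}
The series $\mathcal{S}_v+12F_{2v+2}-E_{2v+2}$ is a cusp form of weight $2v+2$. Its inner product with any cusp form $f$ of that weight is $\langle F\eta_v,f\rangle$.
\end{proposition}
\begin{proof}
Project $\Phi=F\eta_v-E_{2v+2}$. Since $E_{2v+2}$ is orthogonal to cusp forms and $\mathcal{S}_v$ has constant term $1$, it suffices to show that \eqref{equation_proj}, applied to $F\eta_v$, gives the $N$-th coefficient of $\mathcal{S}_v+12F_{2v+2}$.

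Each term of \eqref{equation_F} has the shape $\phi(u)q^{-m^2/24}$, with $m$ real or purely imaginary. Its product with the $n$-th term of Lemma \ref{lemma_eta} contributes to \eqref{equation_proj} only if $n^2-m^2=24N$. There are finitely many such products for each $N\geq1$, and each contributes
\begin{equation}\label{equation_term}
\chi_{12}(n)\frac{(n^2-m^2)^{2v+1}}{2^{2v}(2v)!}\;\partial_n^{2v}\int_0^\infty\phi(u)e^{(m^2-n^2)u}\,du.
\end{equation}

For the first sum in \eqref{equation_F} we have $\phi=-s(j)$ and $m^2=1-24j$. Write $n=|6k+1|$, so that $\chi_{12}(n)=(-1)^k$, $j=N-\omega(k)$ and $m^2=(6k+1)^2-24N$. By \eqref{equation_partial} and the binomial theorem, \eqref{equation_term} equals
\[
(-1)^{k+1}s(j)\,\frac{(n+m)^{2v+1}-(n-m)^{2v+1}}{2^{2v+1}m}=(-1)^{k+1}s(N-\omega(k))\,q_v(N,k).
\]
These terms add up to the $N$-th coefficient of $\mathcal{S}_v$.

For the second sum we have $\phi=-3\pi^{-1/2}\chi_{12}(m)\beta_m$. Changing the order of integration gives
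\[
\int_0^\infty\beta_m(u)e^{(m^2-n^2)u}\,du=\frac{1}{n^2-m^2}\int_0^\infty\frac{e^{-m^2w}-e^{-n^2w}}{w^{3/2}}\,dw=\frac{2\sqrt{\pi}}{n+m}.
\]
So \eqref{equation_term} equals $-12\chi_{12}(mn)\left(\frac{n-m}{2}\right)^{2v+1}$. With $a=\frac{n+m}{2}$ and $b=\frac{n-m}{2}$ we have $mn=a^2-b^2$ and $ab=6N$. These terms therefore add up to the $N$-th coefficient of $12F_{2v+2}$.
\end{proof}

\section{Truncated Poincar\'e series with eta multiplier}\label{section_Poincare}
For a smooth function $\phi(u)$ that vanishes near $u=0$, put
\[
\mathcal{P}[\phi]:=\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\mathbb{Z})}\varepsilon(\gamma)\left(\phi(u)q^{-1/24}\right)\Big|_{3/2}\gamma,\qquad \Gamma_\infty:=\left\{\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)\right\}.
\]
The sum is locally finite. Its summand equals $\eta^{-1}\cdot(\phi\, q^{-1/24}\eta)|_2\gamma$, so $\mathcal{P}[\phi]$ is well defined and has weight $3/2$ and multiplier $\overline{\varepsilon}$. Fix a smooth function $\psi:\mathbb{R}\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and define
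\[
P_t:=\mathcal{P}[\psi(t+\log u)]\qquad(t\geq 0).
\]
For $y>6e^t$ only the trivial coset contributes, and $P_t=q^{-1/24}$. Hence $F-P_t$ belongs to the Hilbert space $\mathcal{H}$ of square-integrable functions of weight $3/2$ and multiplier $\overline{\varepsilon}$, with
\[
(A,B):=\int_{\mathcal{F}}A\overline{B}\,y^{3/2}\,\frac{dx\,dy}{y^2},\qquad\|A\|^2:=(A,A).
\]
If $A,B\in\mathcal{H}$ are smooth and decay exponentially together with their derivatives, then
\begin{equation}\label{equation_Green}
(\Delta A,B)=Q(A,B):=4\int_{\mathcal{F}}\partial_{\bar z}A\;\overline{\partial_{\bar z}B}\;y^{3/2}\,dx\,dy.
\end{equation}
This is Stokes' theorem for the invariant form $y^{3/2}(\partial_{\bar z}A)\overline{B}\,d\bar z$. We abbreviate $Q(A,A)$ to $Q(A)$, and a dot denotes $\partial/\partial t$.

\begin{lemma}\label{lemma_wave}
The function $G=G_t:=F-P_t$ satisfies
\begin{equation}\label{equation_wave}
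\ddot G+\tfrac12\dot G+\Delta G=r_t,\qquad\text{where }\|r_t\|\ll e^{-3t/4}.
\end{equation}
\end{lemma}
\begin{proof}
Direct differentiation gives
\[
\Delta\left(\phi(u)q^{-1/24}\right)=-\left((u\partial_u)^2\phi+(\tfrac12+u)\,u\partial_u\phi\right)q^{-1/24}.
\]
On functions of $t+\log u$ the operator $u\partial_u$ acts as $\partial/\partial t$. Since $\Delta F=0$, the equation holds with $r_t=\mathcal{P}[u\,\psi'(t+\log u)]$.

A coset $\gamma$ contributes to $r_t(z)$ only if $e^{-t}\leq\Im\gamma z\leq 6e^{-t}$, and then it contributes $O((\Im\gamma z)^{7/4})=O(e^{-7t/4})$ to $y^{3/4}|r_t(z)|$. Let $z\in\mathcal{F}$. A nontrivial coset of this kind has a bottom row $(c,d)$ with
\[
1\leq c\leq (e^t/y)^{1/2},\qquad|cx+d|\leq(e^ty)^{1/2}.
\]
As $e^ty\gg1$, there are $O(e^t)$ such rows. Thus $y^{3/4}|r_t(z)|\ll e^{-3t/4}$ uniformly on $\mathcal{F}$, which has finite hyperbolic area.
\end{proof}

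\begin{proposition}\label{prop_limit}
As $t\to\infty$, the function $F-P_t$ tends weakly to $0$ in $\mathcal{H}$.
\end{proposition}
\begin{proof}
The function $G_t(z)$ is smooth in $(t,z)$ and equals $F-q^{-1/24}$ for $y>6e^t$. We may therefore differentiate under the integral sign and use \eqref{equation_Green}. Pairing \eqref{equation_wave} with $\dot G$ and with $\dot G+\frac12G$ gives
\begin{align*}
\frac{d}{dt}\left(\|\dot G\|^2+Q(G)\right)+\|\dot G\|^2&=2\Re(r_t,\dot G),\\
\frac{d}{dt}\left(\|\dot G+\tfrac12G\|^2+Q(G)\right)+Q(G)&=2\Re(r_t,\dot G+\tfrac12G).
\end{align*}
Adding these, we see that the energy $V:=\|\dot G\|^2+\|\dot G+\frac12G\|^2+2Q(G)$ satisfies
\[
\dot V+\|\dot G\|^2+Q(G)\leq 4\|r_t\|\sqrt{V}\leq 2\|r_t\|(1+V).
\]
In particular $\frac{d}{dt}\log(1+V)\leq2\|r_t\|$, which is integrable. So $V$ is bounded, and hence so is $\|G\|$. Integrating the inequality now yields
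\begin{equation}\label{equation_finite}
\int_0^\infty\left(\|\dot G\|^2+Q(G)\right)dt<\infty.
\end{equation}

Bounded sequences in $\mathcal{H}$ have weakly convergent subsequences. It therefore suffices to show that if $t_j\to\infty$ and $G_{t_j}\to G_\infty$ weakly, then $G_\infty=0$. By \eqref{equation_finite} there are $t_j'\in[t_j,t_j+1]$ with $Q(G_{t_j'})\to0$, and moreover
\[
\|G_{t_j'}-G_{t_j}\|^2\leq\int_{t_j}^{t_j+1}\|\dot G\|^2\,dt\to0.
\]
Thus $G_{t_j'}\to G_\infty$ weakly, while $\partial_{\bar z}G_{t_j'}\to0$ in $L^2$ on compact subsets of $\mathbb{H}$. It follows that $\partial_{\bar z}G_\infty=0$ as a distribution, so $G_\infty$ is holomorphic by Weyl's lemma. Since $y^{1/4}|\eta|$ is bounded, $\eta G_\infty$ is a holomorphic function of weight $2$ with trivial multiplier and finite Petersson norm. It is therefore a cusp form of weight $2$ on $\SL_2(\mathbb{Z})$, and so it vanishes.
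\end{proof}

\section{Proof of the results}\label{section_proof}
What remains is to evaluate the inner products in Proposition \ref{prop_proj}.

\begin{theorem}\label{theorem_inner}
If $f$ is a normalized cuspidal Hecke eigenform of weight $2v+2$, then $D_f$ converges and
\[
\langle F\eta_v,f\rangle=(2v)!\,(3/\pi)^{2v+1}D_f.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{theorem_main}}
The normalized eigenforms are an orthogonal basis of the cusp forms of weight $2v+2$. By Proposition \ref{prop_proj},
\[
\mathcal{S}_v+12F_{2v+2}-E_{2v+2}=\sum_f\frac{\langle F\eta_v,f\rangle}{\langle f,f\rangle}f,
\]
and Theorem \ref{theorem_inner} gives the coefficients.\qed

\subsection{Proof of Theorem \ref{theorem_inner}}
We use two classical results.

\smallskip\noindent
\emph{Rankin's formula} \cite{Rankin}. The real numbers $\lambda(m):=a_f(m)m^{-v-1/2}$ satisfy
\[
\sum_{m\leq X}\lambda(m)^2=\kappa_fX+O(X^{3/5})
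\]
for a constant $\kappa_f$.

\smallskip\noindent
\emph{The Wiener-Pitt theorem} \cite[Theorem 221]{Hardy}. Suppose that the Fourier transform of $K\in L^1(\mathbb{R})$ has no real zero. Let $C$ be bounded and measurable, with $C(t+\delta)-C(t)\to0$ as $t\to\infty$ and $\delta\to0^+$. If $(K*C)(t)\to L\int_{\mathbb{R}}K$ as $t\to\infty$, then $C(t)\to L$.

\smallskip
Implied constants may now depend on $f$. Put
\[
c_n:=\chi_{12}(n)\,a_f\left(\frac{n^2-1}{24}\right)n^{-2v-2},\qquad C(t):=\sum_{1\leq n\leq e^{t/2}}c_n,
\]
where $c_n=0$ unless $n\geq5$ and $\gcd(n,6)=1$.

\begin{lemma}\label{lemma_slow}
For $t\geq0$ and $0\leq\delta\leq1$ we have $\sum_{t<2\log n\leq t+\delta}|c_n|\ll\delta+e^{-t/5}$.
\end{lemma}
\begin{proof}
If $c_n\neq0$, the coprime integers $(n\pm1)/2$ have a product divisible by $6$. So $(n^2-1)/24$ is the product of coprime integers $(n-1)/(2d)$ and $(n+1)/(2d')$ with $dd'=6$. Since $\lambda$ is multiplicative,
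\[
n|c_n|\leq\left|\lambda\left(\frac{n^2-1}{24}\right)\right|\leq\sum_{\pm}\sum_{d\mid6}\lambda\left(\frac{n\pm1}{2d}\right)^2,
\]
where $\lambda$ is zero off the positive integers. By Rankin's formula, $\sum_{X<n\leq Y}n|c_n|\ll Y-X+Y^{3/5}$ for $1\leq X\leq Y$. Take $X=e^{t/2}$ and $Y=e^{(t+\delta)/2}$, and divide by $X$.
\end{proof}

Choose the cutoff $\psi$ so that the Fourier transform of $\psi'$ has no real zero. To do so, take a nonzero smooth $\rho\geq0$ supported in $[0,1]$. The entire function $\int\rho(\sigma)e^{\zeta\sigma}d\sigma$ has countably many zeros, so it has none on some line $\Re\zeta=a$. Let $\psi'(\sigma)$ be the multiple of $e^{a\sigma}\rho(\sigma)$ with integral $1$.

We first unfold. By scaling, $\partial_n^{2v}e^{-n^2u}=n^{-2v}h(n^2u)$, where
\[
h(w):=\partial_n^{2v}e^{-n^2w}\big|_{n=1}
\]
is a polynomial times $e^{-w}$. On the region $u\geq e^{-t}$ the function $q^{-1/24}\eta_v$ is bounded and $f$ decays exponentially, so the following integral converges absolutely:
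\[
\langle P_t\eta_v,f\rangle=\int_0^\infty\!\!\int_0^1\psi(t+\log u)\,q^{-1/24}\eta_v\overline{f}\,y^{2v}\,dx\,dy.
\]
Insert Lemma \ref{lemma_eta}, integrate over $x$, and substitute $w=n^2u$. The result is $2(3/\pi)^{2v+1}I(t)$, where
\[
I(t):=\sum_{n\geq5}c_n\int_0^\infty\psi(t-2\log n+\log w)\,e^{w/n^2}h(w)\,dw.
\]
The function $B:=y^{2v+1/2}\,\overline{\eta_v}f$ lies in $\mathcal{H}$, and $\langle(F-P_t)\eta_v,f\rangle=(F-P_t,B)$. Proposition \ref{prop_limit} therefore shows that $I(t)$ has a limit, and that
\begin{equation}\label{equation_limit}
\langle F\eta_v,f\rangle=2(3/\pi)^{2v+1}\lim_{t\to\infty}I(t).
\end{equation}
As $t\to\infty$, the $n$-th term of $I(t)$ tends to
\[
\chi_{12}(n)\,a_f\left(\frac{n^2-1}{24}\right)\partial_n^{2v}\int_0^\infty e^{(1-n^2)u}\,du.
\]
By \eqref{equation_partial} with $m=1$, this is $(2v)!/2$ times the $n$-th term of $D_f$. So it suffices to prove that the series of these termwise limits converges to $\lim I(t)$.

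Write $I=I_0+I_1$ according to $e^{w/n^2}=1+(e^{w/n^2}-1)$. The $n$-th term of $I_1$ is $O(|c_n|n^{-2})$ uniformly in $t$, and $c_n\ll1$ by Lemma \ref{lemma_slow}. Hence the limit of $I_1$ can be taken termwise, and in particular $I_0(t)$ also has a limit. We are left with showing that $\sum c_n$ converges and that
\begin{equation}\label{equation_goal}
\lim_{t\to\infty}I_0(t)=\sum_{n}c_n\cdot\int_0^\infty h(w)\,dw.
\end{equation}

We have $\sum_nc_n\psi(t-2\log n)=(\psi'*C)(t)$. The substitution $w=e^{-\sigma}$ thus gives
\[
I_0=K*C,\qquad K:=\psi'*H,\qquad H(\sigma):=e^{-\sigma}h(e^{-\sigma}).
\]
The interchanges are justified because $H(\sigma)$ and $K(\sigma)$ are $O(e^{-|\sigma|})$, while $\sum_{2\log n\leq t}|c_n|\ll1+|t|$ by Lemma \ref{lemma_slow}. For real $\xi$,
\[
\int_{\mathbb{R}}H(\sigma)e^{-i\xi\sigma}d\sigma=\int_0^\infty h(w)w^{i\xi}\,dw=\Gamma(1+i\xi)\,\partial_n^{2v}n^{-2-2i\xi}\Big|_{n=1}=\Gamma(1+i\xi)\prod_{j=2}^{2v+1}(j+2i\xi).
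\]
So the Fourier transform of $K$ has no real zero, and $\int_{\mathbb{R}}K=\int_0^\infty h=(2v+1)!$. Lemma \ref{lemma_slow} also gives $C(t-\sigma)-C(t)\ll1+|\sigma|$, whence
\[
I_0(t)-(2v+1)!\,C(t)=\int_{\mathbb{R}}K(\sigma)\left(C(t-\sigma)-C(t)\right)d\sigma\ll1.
\]
Since $I_0(t)$ has a limit and $C$ vanishes for $t\leq0$, the step function $C$ is bounded. By the same lemma, $C(t+\delta)-C(t)\to0$ as $t\to\infty$ and $\delta\to0^+$. The Wiener-Pitt theorem now shows that $C(t)$ converges to $\lim I_0/(2v+1)!$. This is \eqref{equation_goal}.

Consequently $D_f$ converges and $\lim I(t)=\frac12(2v)!\,D_f$. The theorem follows from \eqref{equation_limit}.\qed

\end{document}
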